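\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Low-Temperature Electronic Specific Heats of Disordered Ag-Au Alloys:\\
The Parabolic Depression at Any Scattering Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The electronic specific heat coefficient $\gamma$ of silver-gold alloys follows a parabola that lies below the linear interpolation between the pure metals. Hinojosa-Romero \textit{et al.} (arXiv:2411.10587) reproduced this curve with 108-atom supercells and a broadened spectrum, but its sign has been explained only by weak-scattering arguments. We treat the infinite alloy, without broadening and at any scattering strength, for one conduction band in the coherent potential approximation. Let $\rho_0$ be the density of states of a smooth host band and $-\theta$ the phase of its Green function. We prove that every distribution of site energies lowers $\gamma$ at every filling if and only if $\theta/\rho_0$ never increases and $(\pi-\theta)/\rho_0$ never decreases across the band. For a half-filled semi-elliptic band, the squared density of states is confined between two sharp parabolas in the concentration. With unequal bandwidths and a local electron-phonon interaction included, the pure-metal values for Ag and Au force $\gamma$ below the linear interpolation at all concentrations, with no parameter fitted to the alloys. The size of the depression is not obtained from first principles.
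\end{abstract}

\maketitle

\section{INTRODUCTION}

In 1966 Green and Valladares \cite{Green} found that adding gold to silver lowers the coefficient $\gamma$ of the electronic specific heat, although gold has the larger $\gamma$. Martin \cite{Martin} and Davis and Rayne \cite{Davis} later covered all gold concentrations $x$. Their data follow a parabola whose midpoint is about 4\% below the straight line joining the pure metals.

Stern \cite{Stern} attributed the effect to the unequal charging of the two kinds of atoms, which he treated by perturbation theory. Haga \cite{Haga} appealed to the electron-phonon interaction. Clark and Dawber \cite{Clark} applied the coherent potential approximation (CPA) \cite{Soven,Velicky}, which Ehrenreich and co-workers also solved numerically for a model of Ag-Au \cite{Levin,Gelatt}. Kokko \textit{et al.} \cite{Kokko} replaced the alloy by ordered compounds.

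The most realistic calculation is that of Hinojosa-Romero \textit{et al.} \cite{HR}. They computed the density of states of forty-two 108-atom supercells with a broadening of 0.2 eV and recovered the parabola. They matched experiment by multiplying it by a mass renormalization assumed linear in $x$. Three questions remain. Why does the curve bend downward? Does it still do so in an infinite alloy without broadening, given that 0.2 eV is several hundred times $k_BT$ in the experiments? And does the effect depend on the scattering being weak?

We answer these questions for one conduction band in the CPA, with no further approximation. Theorem \ref{th1}, the main result, is a necessary and sufficient condition on the host band for alloying to lower $\gamma$. It covers all concentrations and strengths and any number of components. The condition is strictly stronger than the one suggested by second-order perturbation theory. Theorem \ref{th2} turns the parabolic law into two sharp inequalities. Theorem \ref{th3} adds unequal atoms and phonons, and applies to the pure-metal values of Ref.~\cite{HR}.

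The CPA coincides with the free convolution of probability theory \cite{Neu}. In that setting Voiculescu \cite{Voiculescu} showed that the \emph{maximum} of the density cannot increase. The specific heat requires a comparison at \emph{equal filling}. For ordinary convolution that problem is solved by the log-concave densities \cite{Lewis,Klaassen}, and gap comparisons of a similar kind are known for nonintersecting Brownian motions \cite{Aggarwal}. To our knowledge the answer for the CPA is new.

\section{PREAMBLE}

Silver and gold share a lattice, have almost the same volume, and each supply one conduction electron. Alloying therefore leaves the filling $\nu$, the occupied fraction of the band, unchanged. Without phonons,
\begin{equation}
\gamma_f=\frac{\pi^2}{3}k_B^2N(E_F),\qquad N(E_F)=2\rho(E_F),
\end{equation}
where $\rho$ is the density of states per atom and spin.

We take a host band with a continuous, normalized density $\rho_0$ of bounded support and Green function
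\begin{equation}
g_0(w)=\int\frac{\rho_0(e)\,de}{w-e}.
\end{equation}
Its filling up to energy $E$ is $\nu_0(E)$, and its Fermi energy $E_0$ satisfies $\nu_0(E_0)=\nu$. The alloy is obtained by adding independent site energies $V$ with a common distribution that is bounded and not concentrated at one point. Averages over it are written $\av{\cdot}$. In a binary alloy $V=\delta$ with probability $x$, and $V=0$ otherwise. The two pure metals then have the same $\gamma_f$, so a depression means $\rho(E_F)<\rho_0(E_0)$. Unequal end points are restored in Theorem \ref{th3}.

We write any value of a Green function as
\begin{equation}
g=R-iY=e^{t-i\theta},\qquad 0<\theta<\pi .
\end{equation}
On the real axis $Y$ is $\pi$ times the density of states. The two functions that decide the problem are
\begin{equation}
\kappa_-(E)=-\frac{d}{dE}\frac{\theta}{Y},\qquad
\kappa_+(E)=\frac{d}{dE}\frac{\pi-\theta}{Y},
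\label{kappa}
\end{equation}
both evaluated for the host, $g=g_0(E+i0)$.

We call a band \emph{regular} if $\rho_0=A(E)\sqrt{(E-E_-)(E_+-E)}$ with $A$ positive and analytic on $[E_-,E_+]$. Then $g_0$ continues analytically across the open band. Near each edge it is an analytic function of $\sqrt{w-E_\pm}$ with nonzero derivative.

\section{METHOD}

Let $\Sigma(z)$ be the coherent potential and $g(z)$ the averaged Green function. With $w=z-\Sigma$ and $\zeta=\Sigma+1/g$, the CPA equations are
\begin{equation}
g=g_0(w)=\Big\langle\frac1{\zeta-V}\Big\rangle,\qquad w+\zeta=z+\frac1g .
\label{cpa}
\end{equation}
They are exact to first order in $x$, through third order in $\delta$, and in the limit of large coordination \cite{Velicky,Vlaming}.

We use three published facts, collected in Sec.~2.1 of Ref.~\cite{Bao}. First, Eq.~\eqref{cpa} has a unique analytic solution for $\im z>0$ with $\im w,\im\zeta\ge\im z$, and $w/z,\zeta/z\to1$ as $z\to i\infty$. Second, $w$, $\zeta$ and $1/g$ extend continuously to the real axis, possibly with infinite values \cite{Belinschi}. Third, $1/g$ can vanish there only if the two distributions have point masses of total weight at least one, which is excluded here. Thus $\rho$ is continuous and $\gamma_f$ is well defined.

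For $\im w>0$ define the following functions of the host alone:
\begin{equation}
\begin{gathered}
v=\im w,\qquad h=\im\frac1{g_0(w)},\qquad s=\frac vh,\\
\Lambda(w)=\int\rho_0(e)\arg(w-e)\,de .
\end{gathered}
\end{equation}
The Cauchy-Schwarz inequality gives $0<s<1$. On the real axis $\Lambda=\pi(1-\nu_0)$. The first step reduces the whole distribution of $V$ to a single number.

\begin{lemma}\label{l1}
If $\rho(E_F)>0$, then at $z=E_F$ we have $\im w>0$, $\im\zeta>0$, and for some $\tau\in[0,1]$
\begin{equation}
\pi(1-\nu)=M_\tau\equiv\Lambda(w)+s\,(\tau\pi-\theta).
\label{count}
\end{equation}
\end{lemma}

\begin{proof}
Since $g\neq0$, both $w$ and $\zeta$ are finite. Put $y=\im\zeta$, so that $v+y=\im(1/g)>0$. If $v>0$, the strict Cauchy-Schwarz inequality for $\rho_0$ gives $\im(1/g)>v$, and so $y>0$. If $y>0$, the same inequality for $V$ gives $v>0$. Hence both are positive.

By Eq.~\eqref{cpa}, the function
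\[
\int\rho_0(e)\ln(w-e)\,de+\av{\ln(\zeta-V)}+\ln g
\]
has $z$-derivative $g(w'+\zeta')+g'/g=g$ and approaches $\ln z$ at $i\infty$. It therefore equals $\int\rho(e)\ln(z-e)\,de$. Its imaginary part at $E_F$ is Lloyd's formula for the CPA \cite{Ducastelle},
\begin{equation}
\pi(1-\nu)=\Lambda(w)+\varphi,\qquad\varphi=\av{\theta_V}-\theta,
\label{lloyd}
\end{equation}
where $\theta_V=\arg(\zeta-V)$.

Now $1/(\zeta-V)=\sin\theta_V\,e^{-i\theta_V}/y$ and $y=(1-s)\sin\theta/|g|$. The condition $g=\av{1/(\zeta-V)}$ becomes
\begin{equation}
\begin{aligned}
\av{\sin^2\theta_V}&=(1-s)\sin^2\theta,\\
\av{\sin^2\theta_V\cot\theta_V}&=(1-s)\sin^2\theta\cot\theta .
\end{aligned}
\label{mom}
\end{equation}
As a function of $\cot\vartheta$, the quantity $\vartheta/\sin^2\vartheta$ has second derivative $2\vartheta-\sin2\vartheta>0$. Jensen's inequality with weights $\sin^2\theta_V$ then gives $\av{\theta_V}\ge(1-s)\theta$. Replacing each angle by its supplement gives $\av{\pi-\theta_V}\ge(1-s)(\pi-\theta)$. Together these say $-s\theta\le\varphi\le s(\pi-\theta)$, which is Eq.~\eqref{count}.
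\end{proof}

The next lemma holds for any band, including one with van Hove singularities away from $E_0$.

\begin{lemma}\label{l2}
Let $\rho_0$ be positive and analytic near $E_0$. Then, uniformly over all distributions of $V$ with $\rho(E_F)>0$,
\begin{equation}
\frac{\rho(E_F)}{\rho_0(E_0)}=1-s\big[(1-\tau)\kappa_-+\tau\kappa_+\big]_{E_0}+O(s^2).
\label{local}
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar e$ and $\sigma_0^2$ be the mean and variance of $\rho_0$. Then $1/g_0=w-\bar e-\sigma_0^2g_1$, where $g_1$ is another normalized Green function. So $h\le v+\sigma_0^2/v$, that is, $v^2\le\sigma_0^2s/(1-s)$. Equation \eqref{count} gives $|\Lambda-\pi(1-\nu)|\le\pi s$. Hence $w\to E_0$ uniformly as $s\to0$.

Write $w=E_0+u+iv$, and let $R$, $Y$, $\theta$ now denote host values at $E_0$. Up to terms of second order in $u$, $v$ and $s$,
\[
\Lambda=\pi(1-\nu)-Yu+Rv,\quad
\pi\rho(E_F)=Y+Y'u-R'v,
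\]
and $v=sY/|g|^2$. Equation \eqref{lloyd} gives $u=(Rv+\varphi)/Y$, so
\begin{equation}
\frac{\rho(E_F)}{\rho_0(E_0)}=1-\frac{R'v}{Y}+\frac{Y'(Rv+\varphi)}{Y^2}+O(s^2).
\label{loc2}
\end{equation}
Inserting $\varphi=s(\tau\pi-\theta)$ and $\theta'=(RY'-YR')/|g|^2$ gives Eq.~\eqref{local}.
\end{proof}

Two limits of the binary alloy will be needed. In both, the implicit function theorem applies near $E_0$ to the CPA condition
\[
\Big\langle\frac{V-\Sigma}{1-(V-\Sigma)g}\Big\rangle=0,
\]
and $\varphi=\av{\arg[1-(V-\Sigma)g]}$.

For small $\delta$, $\Sigma=x\delta+x(1-x)\delta^2g+O(\delta^3)$. To this order $v=x(1-x)\delta^2Y$ and $\varphi=-Rv$. Equation \eqref{loc2} then gives the standard second-order result
\begin{equation}
\rho(E_F)/\rho_0(E_0)=1-R'(E_0)\,\delta^2x(1-x)+O(\delta^3).
\label{born}
\end{equation}

For small $x$ and any $\delta$, $\Sigma=x\delta/(1-\delta g)+O(x^2)$. To first order in $x$,
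\begin{equation}
\frac sx=\frac{\delta^2|g|^2}{|1-\delta g|^2},\quad
\frac\varphi x=\arg(1-\delta g)+\im\frac{\delta g}{1-\delta g}.
\label{dilute}
\end{equation}
Hence $\tau\to1$ as $\delta\to+\infty$, and $\tau\to0$ as $\delta\to-\infty$. The functions $\kappa_\pm$ thus measure the response to very strong impurities of either sign.

\section{RESULTS}

Lemma \ref{l2} shows that if both $\kappa_\pm(E_0)$ are positive, every alloy with small enough $s$ has a depressed $\gamma_f$. For a regular band the restriction on $s$ can be removed altogether.

\begin{theorem}\label{th1}
For a regular band the following are equivalent.

(a) $\kappa_-\ge0$ and $\kappa_+\ge0$ throughout the open band.

(b) $\rho(E_F)<\rho_0(E_0)$ for every distribution of $V$ and every $0<\nu<1$.

(c) For every distribution of $V$, filling and temperature, the electronic entropy of the alloy is at most that of the host.
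\end{theorem}

\begin{proof}
Suppose that $\kappa_+$ or $\kappa_-$ is negative at some $E_0$. By Eqs.~\eqref{local} and \eqref{dilute}, a dilute binary alloy with large $|\delta|$ of the corresponding sign has $\rho(E_F)>\rho_0(E_0)$. This violates (b). It also violates (c), since the entropy is $\gamma_fT+o(T)$. We next derive (b) from (a) in four steps.

\textit{Step 1: the range of $g_0$.} Define the positive functions
\[
a(\theta)=\frac1\theta-\cot\theta,\qquad\tilde a(\theta)=a(\pi-\theta).
\]
Since $Y=e^t\sin\theta$, logarithmic differentiation along the band turns (a) into
\begin{equation}
a\,\frac{d\theta}{dE}\le\frac{dt}{dE}\le-\tilde a\,\frac{d\theta}{dE}.
\label{cone}
\end{equation}
Thus $d\theta/dE\le0$. Being analytic, $\theta$ falls strictly from $\pi$ to $0$, so the band is mapped onto a simple arc $\Gamma$. The rest of the real axis, together with infinity, is mapped one-to-one onto the real segment $I$ joining the ends of $\Gamma$. By the argument principle, $g_0$ maps the upper half plane conformally onto the domain $\Omega$ enclosed by $\Gamma$ and $I$.

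By Eq.~\eqref{cone}, $d\ln g_0/dE$ stays locally in a cone of opening less than $\pi$. A zero of $g_0'$ in the open band would therefore have even order. But then $g_0$ could not be one-to-one on a half disk. So $g_0'\ne0$, and Eq.~\eqref{cone} forces $d\theta/dE<0$. Moreover,
\[
\frac{dR}{dE}=e^t\Big(\cos\theta\,\frac{dt}{dE}+\sin\theta\,\Big|\frac{d\theta}{dE}\Big|\Big)>0 .
\]
For $\theta<\pi/2$ this follows from $a<\tan\theta$, which is equivalent to $\sin2\theta<2\theta$. The other half is symmetric. Hence $\Gamma$ is a graph over the $R$ axis, and $\Omega$ is the region between this graph and $I$.

\textit{Step 2: $s$ decreases along rays.} Let $w=K(g)$ be the inverse map, and regard $s$ as a function of $g$. Subscripts $t$ and $\theta$ denote partial derivatives. The function $K-1/g$ is analytic on $\overline\Omega$, is real on $I$, and equals $\bar e+\sigma_0^2g+O(g^2)$ near $0$. Therefore
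\[
s=1-|g|^2\,\frac{\im(K-1/g)}{\im g}
\]
is real analytic on $\overline\Omega$ and even in $Y$, with $s=1-\sigma_0^2|g|^2+O(|g|^3)$.

The function $s$ is positive in $\Omega$ and zero on $\Gamma$. Its gradient does not vanish on $\Gamma$, because $K'\ne0$ on the open arc and $K''\ne0$ at its ends, where $s=-R^2K'(R)$ along $I$. Rays cross $\Gamma$ transversally, so $f\equiv s_t$ is negative on $\Gamma$, ends included.

Since $h=e^{-t}\sin\theta$, we have $hf=v_t+v=\im\,(gK)'$. This function is harmonic, zero on $I$, and negative on the open arc. The maximum principle gives $f<0$ in $\Omega$, and Hopf's lemma gives $f<0$ on $I\setminus\{0\}$.

Consequently $p=s_\theta/s_t$ is continuous on $\overline\Omega\setminus\{0\}$. It vanishes on $I$ and tends to zero at the origin. On $\Gamma$ it equals $-dt/d\theta$, so that Eq.~\eqref{cone} reads
\begin{equation}
-a(\theta)\le p\le\tilde a(\theta).
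\label{pb}
\end{equation}

\textit{Step 3: Eq.~\eqref{pb} holds throughout $\Omega$.} Both $h$ and $v=hs$ are harmonic in $(t,\theta)$. With $\nabla^2=\partial_t^2+\partial_\theta^2$, this gives
\begin{equation}
\mathcal Ls\equiv\nabla^2s-2s_t+2\cot\theta\,s_\theta=0 .
\label{pde}
\end{equation}
Differentiating, $\mathcal Lf=0$ and $\mathcal L(pf)=2pf\csc^2\theta$. Hence
\begin{equation}
\mathcal Lp+2\nabla p\cdot\nabla f/f=2p\csc^2\theta .
\label{peq}
\end{equation}

Suppose that $q=p+a$ is negative somewhere. Its lower limits on the boundary are nonnegative, so it has a negative minimum inside $\Omega$. At that point $p_t=0$, $p_\theta=-a'$ and $p<0$. Also $f_\theta=(pf)_t=pf_t$, and Eq.~\eqref{pde} gives $(1+p^2)f_t=(2+a'-2p\cot\theta)f$. Substituting in Eq.~\eqref{peq},
\[
\tfrac12\nabla^2p=p\csc^2\theta+a'\cot\theta+a'p\,\frac{2+a'-2p\cot\theta}{1+p^2}.
\]
Now $a'=\csc^2\theta-\theta^{-2}>0$ and $a''+2a'\cot\theta=2a/\theta^2$. Therefore
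\begin{equation}
\tfrac12\nabla^2q=\frac q{\theta^2}+\frac{a'p\,W}{1+p^2},
\label{key}
\end{equation}
where
\[
W=3+a'+p^2-2p\cot\theta=(p-\cot\theta)^2+4-\theta^{-2}.
\]
The first form shows $W>0$ for $\theta\le\pi/2$, and the second shows it for $\theta>\pi/2$. Thus $\nabla^2q<0$, which is impossible at a minimum. So $p\ge-a$ in $\Omega$.

The reflection $E\to-E$ preserves (a) and sends $\theta\to\pi-\theta$ and $p\to-p$. It yields $p\le\tilde a$.

\textit{Step 4: comparison at equal filling.} At fixed $Y$ we have $\partial_R=e^{-t}(\cos\theta\,\partial_t-\sin\theta\,\partial_\theta)$. Since $d\Lambda=\im(g\,dK)$, we also have $\partial_R\Lambda=v_t=h(f-s)$. For fixed $\tau$, Eq.~\eqref{count} then gives
\begin{align}
\partial_RM_\tau&=hf\,[1+(\tau\pi-\theta)(\cot\theta-p)]\nonumber\\
&=hf\,[(1-\tau)\theta(a+p)+\tau(\pi-\theta)(\tilde a-p)].
\end{align}
By Steps 2 and 3 this is nonpositive.

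Statement (b) is trivial if $\rho(E_F)=0$. Otherwise, by Lemma \ref{l1}, the alloy value $g(E_F)$ lies in $\Omega$ and satisfies $M_\tau=\pi(1-\nu)$. Extend the line of constant $Y$ through this point in both directions until it first meets $\Gamma$, at host energies $E_1<E_2$. There $s=0$, so $M_\tau=\pi[1-\nu_0(E_j)]$.

Along this segment $M_\tau$ is analytic, nonincreasing and not constant, hence strictly decreasing. Thus $\nu_0(E_1)<\nu<\nu_0(E_2)$, that is, $E_1<E_0<E_2$. Between $E_1$ and $E_2$ the graph $\Gamma$ has larger $Y$ than the segment. Therefore $\pi\rho_0(E_0)>\pi\rho(E_F)$, which is (b).

\textit{Entropy.} Let $Q$ and $Q_0$ be the Fermi energies of alloy and host as functions of the filling. By (b), $Q-Q_0$ is nondecreasing. Consider the levels $Q_\xi=Q_0+\xi(Q-Q_0)$ for $0\le\xi\le1$, with Fermi occupations $n_F$ and a fixed number of electrons. The entropy per atom satisfies
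\[
\frac{dS}{d\xi}=-\frac{2}{k_BT^2}\,\mathrm{Cov}(Q_\xi,Q-Q_0)\int_0^1n_F(1-n_F)\,d\nu' ,
\]
where the covariance is taken with the normalized weight $n_F(1-n_F)$. Two nondecreasing functions have nonnegative covariance, so (c) follows.
\end{proof}

The theorem requires no knowledge of the site energies. It still holds if screening makes them depend on $x$, or spreads them over many values.

The criterion is easy to test in the form of Eq.~\eqref{pb} on $\Gamma$. For the semi-elliptic band $|g_0|$ is constant, so $p=0$ and the criterion holds.

For the Bethe lattice of coordination $Z$, $1/g_0$ traces a centered ellipse with axis ratio $b=(Z-2)/Z$. This gives
\[
p=\frac{(1-b^2)\tan\theta}{1+b^2\tan^2\theta}.
\]
By symmetry it suffices to take $\theta\le\pi/2$, where $\tilde a\ge2/\pi$. For $Z\ge5$ we have $0\le p\le(1-b^2)/2b\le8/15<2/\pi$. The criterion therefore holds, in particular for $Z=12$, the coordination of Ag-Au.

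For $Z=3$ and $\tan\theta=3$, however, $p=4/3$ while $\tilde a<1/3+2/\pi$. The criterion fails, even though $R=E/[2(9-E^2)]$ increases across the whole band. In this example Eq.~\eqref{born} predicts a depression at every filling, yet strong scatterers raise $\gamma_f$ at some fillings. Second-order theory cannot settle the sign.

We now turn to the shape of the curve. Take the semi-elliptic band of half-width $D$ and use $D/2$ as the energy unit, so that $K(g)=g+1/g$. Then $\im\zeta=Y$ and $\Lambda=\theta-RY$. Equations \eqref{lloyd} and \eqref{mom} reduce to
\begin{equation}
Y^2=\av{\sin^2\theta_V},\quad
\pi(1-\nu)=\av{\theta_V-\sin\theta_V\cos\theta_V}.
\end{equation}
This is an angular form of Biane's parametrization \cite{Biane}.

For a half-filled binary alloy put $\theta_0=\pi/2-\alpha$, $\theta_\delta=\pi/2+\beta$, $\Delta=2\delta/D>0$ and $\Phi(\alpha)=\alpha+\sin\alpha\cos\alpha$. Using $Y\cot\theta_V=\mathrm{Re}\,\zeta-V$, we obtain
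\begin{equation}
\begin{gathered}
(1-x)\Phi(\alpha)=x\Phi(\beta),\qquad Y(\tan\alpha+\tan\beta)=\Delta,\\
Y^2=(1-x)\cos^2\alpha+x\cos^2\beta .
\end{gathered}
\label{exact}
\end{equation}
The first two equations force $\alpha,\beta\in(0,\pi/2)$. The host has $Y=1$, so here $Y=\rho(E_F)/\rho_0(E_0)$.

\begin{theorem}\label{th2}
For every $0<x<1$ and $\Delta>0$ at which this alloy has $\rho(E_F)>0$,
\begin{equation}
\frac{\Delta^2}{1+\Delta^2}\,x(1-x)\le1-Y^2\le\Delta^2x(1-x).
\label{parab}
\end{equation}
The right bound is attained at $x=1/2$. The left bound is asymptotically attained as $x\to0$ or $1$.
\end{theorem}

\begin{proof}
Put $U=\sin\alpha+\sin\beta$ and $n=(1-x)\sin\alpha-x\sin\beta$. Then
\begin{equation}
1-Y^2=x(1-x)U^2+n^2 .
\label{var}
\end{equation}
Since $Y\le1$ and $Y\tan\alpha\le\Delta$,
\[
\sin\alpha=\frac{Y\tan\alpha}{\sqrt{Y^2+Y^2\tan^2\alpha}}\ge\frac{Y\tan\alpha}{\sqrt{1+\Delta^2}},
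\]
and likewise for $\beta$. Hence $U\ge\Delta/\sqrt{1+\Delta^2}$, which proves the left bound.

For the right bound we may assume $x\le1/2$. Then $\beta\ge\alpha$ and $c=\cos\alpha-\cos\beta\ge0$. Also $Y\ge(\cos\alpha+\cos\beta)/2$, so
\[
\Delta\ge U+\tfrac12c\,(\tan\beta-\tan\alpha)\ge U+\tfrac12c^2 ,
\]
and $\Delta^2\ge U^2+Uc^2$.

Let $\chi(\alpha)=\Phi(\alpha)/\sin\alpha=\alpha/\sin\alpha+\cos\alpha\ge1$. Its derivative is $-\cos\alpha\,(\alpha-\sin\alpha\cos\alpha)/\sin^2\alpha\le0$, while $\alpha/\sin\alpha$ increases. Thus $0\le\chi(\alpha)-\chi(\beta)\le c$. Inserting $x=\Phi(\alpha)/[\Phi(\alpha)+\Phi(\beta)]$,
\[
\frac{n^2}{x(1-x)}=\sin\alpha\sin\beta\,\frac{[\chi(\alpha)-\chi(\beta)]^2}{\chi(\alpha)\chi(\beta)}\le Uc^2 .
\]
With Eq.~\eqref{var} this proves the right bound.

At $x=1/2$ we have $\alpha=\beta$, $Y=\cos\alpha$ and $\Delta=2\sin\alpha$, which gives equality. As $x\to0$ we have $\alpha=O(x)$ and $\tan\beta\to\Delta$, so $(1-Y^2)/x\to\Delta^2/(1+\Delta^2)$.
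\end{proof}

Silver and gold do not have equal $\gamma$. To allow for this, give each atom $i=A,B$ a level $\epsilon_i$ and a mass factor $m_i$, with hopping $J_{ij}/\sqrt{m_im_j}$ as in Shiba's form of the CPA \cite{Shiba}. Then
\[
E-H=m^{-1/2}\,[\,m(E-\epsilon)-J\,]\,m^{-1/2}.
\]
By Sylvester's law of inertia, the number of states below $E$ is that of the previous model below zero energy, with $V_i=m_i(\epsilon_i-E)$. Each local density of states is multiplied by $m_i$.

Equations \eqref{exact} and \eqref{parab} therefore still hold, with $\delta=|V_B-V_A|$ evaluated at $E_F$. This contrast may depend on $x$, and it vanishes only if $\epsilon_A=\epsilon_B$. Labeling the species so that $V_A<V_B$, with $x$ the fraction of $B$, the local densities of states divided by their pure-metal values are
\[
r_A=\frac{\cos^2\alpha}{Y},\qquad r_B=\frac{\cos^2\beta}{Y},\qquad\av r=Y .
\]

We model the phonons as local and treat them in the Migdal approximation \cite{Grimvall}. The enhancement $\lambda_i$ of an atom is then its local density of states times a squared matrix element, divided by a force constant. The atomic mass drops out. We assume that the matrix element and force constant keep their pure-metal values, so that $\lambda_i$ scales as $r_i$. Hence
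\begin{equation}
\gamma(x)=\av{\gamma^fr+\gamma^{\rm ph}r^2},
\label{full}
\end{equation}
where $\gamma_i^f$ and $\gamma_i^{\rm ph}$ are the band and phonon parts for pure $i$. The linear interpolation is $\gamma_{\rm lin}=\av{\gamma^f+\gamma^{\rm ph}}$.

\begin{theorem}\label{th3}
In this model, for $\epsilon_A\ne\epsilon_B$, $0<x<1$ and $\rho(E_F)>0$,
\begin{equation}
\av{\gamma^f}-\varepsilon\le\frac{\gamma_{\rm lin}-\gamma}{1-Y}\le\av{\gamma^f}+2\av{\gamma^{\rm ph}}+\varepsilon,
\label{two}
\end{equation}
where
\[
\varepsilon=(1+\sqrt2)\,|\gamma^f_B-\gamma^f_A|+(3+\sqrt6)\,|\gamma^{\rm ph}_B-\gamma^{\rm ph}_A| .
\]
\end{theorem}

\begin{proof}
Separating means and covariances in Eq.~\eqref{full},
\begin{align*}
\gamma_{\rm lin}-\gamma={}&\av{\gamma^f}(1-Y)+\av{\gamma^{\rm ph}}(1-\av{r^2})\\
&-x(1-x)(\gamma_B^f-\gamma_A^f)(r_B-r_A)\\
&-x(1-x)(\gamma_B^{\rm ph}-\gamma_A^{\rm ph})(r_B^2-r_A^2).
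\end{align*}
The two numbers $Yr_i$ lie in $[0,1]$ and have mean $Y^2$. Thus $Y^2\le\av{r^2}\le1$, so $0\le1-\av{r^2}\le2(1-Y)$.

For nonnegative $u_i$ we have $x(1-x)|u_B-u_A|\le\av u$. Applying this to $Yr$, $1-Yr$, $Y^2r^2$ and $1-Y^2r^2\le2(1-Yr)$ gives
\begin{align*}
x(1-x)|r_B-r_A|&\le\min\{Y,\,(1-Y^2)/Y\},\\
x(1-x)|r_B^2-r_A^2|&\le\min\{1,\,2(1-Y^2)/Y^2\}.
\end{align*}
After division by $1-Y$, the right sides are largest at $Y^2=1/2$ and $Y^2=2/3$, respectively. Their values there are $1+\sqrt2$ and $3+\sqrt6$.
\end{proof}

\begin{table}[h]
\caption{\label{tab}Pure-metal input from Table II of Ref.~\cite{HR}. The phonon part is the difference between the renormalized and bare values given there.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $N(E_F)$ & $\gamma^f$ & $\gamma^{\rm ph}$\\
 & (eV$^{-1}$ atom$^{-1}$) & \multicolumn{2}{c}{(mJ mol$^{-1}$ K$^{-2}$)}\\
\colrule
Ag & 0.2663 & 0.6276 & 0.0185\\
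Au & 0.2814 & 0.6632 & 0.0453\\
\end{tabular}
\end{ruledtabular}
\end{table}

For Ag-Au, Table \ref{tab} gives $\varepsilon=0.232$ mJ mol$^{-1}$ K$^{-2}$, well below $\av{\gamma^f}\ge0.6276$. Combining Eqs.~\eqref{parab} and \eqref{two} with $1-Y\ge(1-Y^2)/2$, we find, in the same units,
\begin{equation}
\gamma_{\rm lin}-\gamma\ge0.19\,\frac{\Delta^2}{1+\Delta^2}\,x(1-x)>0 .
\end{equation}
The model thus gives the observed sign at every concentration, however large or small the contrast, without using any alloy data.

The magnitude requires a value of $\delta$. At $x=1/2$ the solution is explicit:
\begin{equation}
\gamma=\av{\gamma^f}\,Y+\av{\gamma^{\rm ph}}\,Y^2,\qquad Y=\sqrt{1-\delta^2/D^2}.
\label{half}
\end{equation}
The quadratic fits in Ref.~\cite{HR} to the two full-range experiments give depressions of 0.0255 \cite{Martin} and 0.0265 \cite{Davis} mJ mol$^{-1}$ K$^{-2}$. Their mean requires $Y=0.963$, or $\delta/D=0.27$. The mean of $N(E_F)=4/\pi D$ in Table \ref{tab} gives $D=4.65$ eV, and so $\delta\approx1.25$ eV. For comparison, the ionization energies of the free atoms differ by 1.65 eV. At this contrast the two coefficients in Eq.~\eqref{parab} are 0.22 and 0.29.

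This $\delta$ is only an effective parameter. It implies a level width $2v=D(1-Y^2)/Y\approx0.35$ eV. That is about three times the Drude estimate from a residual resistivity of roughly 10 $\mu\Omega$\,cm. A single semi-elliptic band therefore does not fit both measurements, and a quantitative theory of the magnitude needs the real $s$, $p$ and $d$ bands.

Equation \eqref{half} also tests the linear mass renormalization assumed in Ref.~\cite{HR}. At $x=1/2$ it gives $\gamma/\gamma_f=1+Y\av{\gamma^{\rm ph}}/\av{\gamma^f}=1.048$, against 1.049 for the linear form. In this model the factor is not exactly linear, but the difference at the midpoint is only about 0.1\%.

\section{CONCLUSIONS}

The supercell calculations of Ref.~\cite{HR} showed that a disordered arrangement of Ag and Au atoms produces the parabola. We have given a reason for its sign that holds in the infinite alloy, without broadening and at all scattering strengths. At fixed filling, the response of any alloy lies between the responses to infinitely repulsive and infinitely attractive impurities. If traces of those two impurities never raise the density of states of a regular host, then no concentration of any impurities can raise it. The electronic entropy then cannot increase at any temperature either.

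For a half-filled semi-elliptic band, the squared density of states lies between two sharp parabolas. With the pure-metal values for silver and gold, the depression survives unequal bandwidths and the electron-phonon interaction.

These results are exact within the one-band CPA, and they do not replace a first-principles calculation of the magnitude. For bands with van Hove singularities we have proved only the local statement, Eq.~\eqref{local}. Extending Theorem \ref{th1} to several hybridized bands remains open.

\end{document}
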